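\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\1}{\mathbf 1}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ba}{\mathbf a}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the critical-window profile for $d_k$]
{A short proof of the critical-window profile for the $k$-fold divisor function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $k\ge2$ and write
\[
 h=(\log X)^{k\log k-k+1}\exp\bigl(A\sqrt{\log\log X}\bigr).
\]
Sun proved that, for bounded $A$ and almost all $x\in[X,2X]$, the mean of $d_k$
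over $(x,x+h]$ is $\Phi_{\rm G}(A/(\sqrt k\log k))+o(1)$ times its mean over
$(x,2x]$, where $\Phi_{\rm G}$ is the normal distribution function. We give a
short proof, valid for all $1\le h\le X$. The only arithmetic results it quotes
are Mertens' estimates, the elementary asymptotic formula for
$\sum_{n\le x}d_k(n)$, and van der Corput's bound for $\sum n^{-it}$.
\end{abstract}
\maketitle

\section{Introduction}

How long must an interval be for the mean of an arithmetic function over it to
agree, typically, with the mean over a dyadic range? For multiplicative
functions with values in $[-1,1]$, Matom\"aki and Radziwi{\l\l} \cite{MR} showed
that any length tending to infinity will do. The answer is different for
$d_k(n)$, the number of ordered factorisations of $n$ into $k$ positive
integers, because most of its mass sits on a sparse set.

We fix an integer $k\ge2$, on which all implied constants may depend, and let
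$X\to\infty$. Put
\[
 \ell=\log\log X,\qquad D_k(X)=(\log X)^{k\log k-k+1},\qquad
 M_k(x)=\frac1x\sum_{x<n\le2x}d_k(n).
\]
We write $\Phi_{\rm G}$ for the distribution function of a standard normal
variable, and $\Omega(n)$ for the number of prime factors of $n$ counted with
multiplicity.

Matom\"aki, Radziwi{\l\l} and Tao \cite{MRT} observed that intervals much
shorter than $D_k(X)$ usually miss the integers that carry the mass of $d_k$.
In the other direction, Mangerel \cite{Man} obtained the expected mean in almost
all intervals of length $h$ when $h/(\log X)^{(k-1)^2}\to\infty$. Sun
\cite{Sun} showed that the threshold is $D_k(X)$ and found the shape of the
transition. Our purpose is to give a simpler proof of his results, in the
following form.

\begin{theorem}[Critical-window profile]\label{main}
Let $h=h(X)$ be an integer with $1\le h\le X$, and put
$A(X)=\ell^{-1/2}\log(h/D_k(X))$. Then
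\[
 \frac1h\sum_{x<n\le x+h}d_k(n)
 =\left(\Phi_{\rm G}\left(\frac{A(X)}{\sqrt k\log k}\right)+o(1)\right)M_k(x)
\]
uniformly for the integers $x\in[X,2X]$ outside a set of size $o(X)$.
\end{theorem}

The case $A(X)=O(1)$ is \cite[Theorem 1]{Sun}. The same argument gives the
$L^1$ estimate of \cite[Corollary 2]{Sun}.

\begin{corollary}\label{cor}
If in addition $A(X)\to+\infty$, then
\[
 \frac1X\int_X^{2X}\Bigl|\frac1h\sum_{x<n\le x+h}d_k(n)-M_k(x)\Bigr|\,dx
 =o\bigl((\log X)^{k-1}\bigr).
\]
\end{corollary}

Sun's proof, the only earlier one we know of, truncates $\Omega(n)$ and applies
Ramar\'e's identity on three blocks of primes. Its analytic part uses the bounds
of Shiu \cite{Shiu} and Henriot \cite{Hen}, Hal\'asz's theorem for
divisor-bounded functions \cite{GHS}, the Hal\'asz--Montgomery inequality, and
estimates for prime sums that rest on the Vinogradov--Korobov zero-free region.
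Its distributional part uses a weighted Erd\H os--Kac theorem \cite{KMS}, the
Sathe--Selberg bound, and the Selberg--Delange method in short intervals
\cite{LW}. We need none of these, and we quote no theorem on multiplicative
functions in short intervals.

The reason is that we place every restriction on the $y$-smooth part of $n$,
with $y=X^{1/\ell^4}$. The Dirichlet series of the truncated function then still
has $\zeta(s)^k$ as a factor. Section \ref{outline} explains what this gains and
says which ideas are borrowed. Section \ref{deduction} reduces the results to one
short-interval estimate, which is proved in Section \ref{proof}.

\section{Ingredients and outline of the proof}\label{outline}

The Gaussian factor arises as in \cite{Sun}. Integers with $d_k(n)$ much larger
than $h(\log X)^{k-1}$ are too rare to meet a typical interval of length $h$.
Those with $d_k(n)$ much smaller should contribute their expected share. Under
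the weight $d_k$, the quantity $\log d_k(n)$ is asymptotically normal with mean
$k\ell\log k$ and variance $k\ell(\log k)^2$, and this determines the share.

Let $f$ be $d_k$ restricted by any condition on the $y$-smooth part. Then
$f=g*d_k$, where $g$ is concentrated on integers of size $X^{o(1)}$. This has two
consequences. First, long averages of $f$ follow from those of $d_k$. They show
that the smooth part behaves like a random integer with independent prime
exponents (Lemma \ref{model}), so the ordinary central limit theorem applies.
Second, apart from a negligible error, the Dirichlet polynomial of $f$ inherits
a \emph{power saving} from van der Corput's bound (Lemma \ref{saving}).

For short averages we factor out the whole parts of $n$ made of primes from two
intervals. This splits the Dirichlet polynomial exactly into products $P_1P_2B$,
with $P_1$ and $P_2$ short. Where $P_1$ is small we use a mean-value estimate. It
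may lose $\ell^{O(1)}$, so a crude divisor-sum majorant suffices. Where $P_1$ is
large and $P_2$ is small, we replace $P_2$ by a power of $P_1$. The set where
$P_2$ is large is the hardest range in \cite{Sun}. Here it is enough to multiply
its measure by the power saving.

This division of the frequencies and the amplification are due to Matom\"aki and
Radziwi{\l\l} \cite{MR}. Our use of Plancherel's theorem and our separation of
variables follow Soundararajan's exposition \cite{Sound}. Divisor-sum majorants
for $d_k$ on typical integers appear in \cite{MRT}, and passing to a small
divisor is a device familiar from \cite{Lan}. Lemma \ref{model} is a weighted
version of the Kubilius model \cite{Kub}; see \cite{EG} for related results on
weighted random integers. Everything we need from these sources is proved below.

Besides Plancherel's theorem and Lyapunov's central limit theorem, we quote three
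classical facts. The first is Mertens' pair of estimates
$\sum_{p\le v}1/p=\log\log v+O(1)$ and $\sum_{p\le v}(\log p)/p\ll\log v$, for
$v\ge2$. The second comes from the hyperbola method \cite[\S12.1]{Tit}:
\begin{equation}\label{piltz}
 \sum_{n\le v}d_k(n)=\operatorname*{Res}_{s=1}\frac{\zeta(s)^kv^s}{s}
 +O\bigl(v^{1-1/(2k)}\bigr)\qquad(v\ge1).
\end{equation}
The third is van der Corput's bound \cite[Chapter 2]{GK}: for each $C\ge1$ there
is $c>0$ such that, for all $N\ge1$ and all intervals $I\subset(N,2N]$,
\begin{equation}\label{vdc}
 \sum_{n\in I}n^{-it}\ll_C N^{1-c}+\frac N{|t|}\qquad(1\le|t|\le N^C).
\end{equation}

\section{Deduction of the main results from a short-interval estimate}\label{deduction}

Throughout, $X$ is large and
\[
 \cM=\frac{(\log X)^{k-1}}{(k-1)!},\qquad W=\exp(\ell^{1/3}),\qquad
 R=X^{1/\ell},\qquad y=X^{1/\ell^4},\qquad \eta=\frac1{\log y}.
\]
Thus $R^\eta=\exp(\ell^3)$ and $X^\eta=\exp(\ell^4)$. We also put
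\[
 L_1=\ell^{1/9},\qquad L_2=\ell^2,\qquad
 I_j=\bigl(\exp(L_j),\exp(L_j^2)\bigr]\quad(j=1,2).
\]
Call an integer \emph{smooth} if it has no prime factor above $y$, and let $n_*$
be the largest smooth divisor of $n$. We write
\[
 n_*=n_0n_1n_2,
\]
where, for $j=1,2$, $n_j$ is the largest divisor of $n$ composed of primes from
$I_j$. For fixed $m$ we have
\begin{equation}\label{euler}
 \sum_{p\mid n\Rightarrow p\le X^2}\frac{d_m(n)^2\,n_*^\eta}{n}
 \ll_m(\log X)^{O_m(1)},
\end{equation}
because $p^\eta\le e$ for $p\le y$, so that each Euler factor is $1+O_m(1/p)$.

Let $\ba$ be the random smooth integer with law
\[
 \PP(\ba=a)=\frac{d_k(a)}a\prod_{p\le y}\Bigl(1-\frac1p\Bigr)^k.
\]
The exponents $v_p$ of the primes $p\le y$ in $\ba$ are independent, and
$\PP(v_p=i)=(1-1/p)^kd_k(p^i)p^{-i}$. For a set $\cS$ of smooth integers put
\[
 \PP(\cS)=\PP(\ba\in\cS),\qquad f_\cS(n)=d_k(n)\1_{n_*\in\cS}.
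\]
The Dirichlet series of $f_\cS$ is $G(s)\zeta(s)^k$, where
\begin{equation}\label{G}
 G(s)=\sum_d\frac{g(d)}{d^s}
 =\prod_{p\le y}(1-p^{-s})^k\sum_{a\in\cS}\frac{d_k(a)}{a^s}
 =\frac{\EE(\1_{\ba\in\cS}\,\ba^{1-s})}{\EE(\ba^{1-s})}\qquad(\Re s>0).
\end{equation}
In particular,
\begin{equation}\label{conv}
 f_\cS=g*d_k,\qquad |g|\le d_{2k},\qquad g\text{ is supported on smooth integers}.
\end{equation}

\begin{lemma}[Long averages]\label{model}
Uniformly for all sets $\cS$ of smooth integers and all $X\le x<x'\le4X$ with
$x'-x\ge X\exp(-\ell^3)$,
\[
 \sum_{x<n\le x'}f_\cS(n)=\bigl(\PP(\cS)+o(1)\bigr)(x'-x)\cM.
\]
In particular, $M_k(x)=(1+o(1))\cM$ uniformly for $X\le x\le2X$.
\end{lemma}

\begin{proof}
For $0<v<1$ the residue in \eqref{piltz} is
$\ll v(1+|\log v|)^{k-1}\ll\eta^{-k}v^{1-\eta}$. So \eqref{piltz} holds for all
$v>0$ with error $O(\eta^{-k}v^{1-\eta})$. Take $v=x/d$, multiply by $g(d)$ and
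sum over $d$. By \eqref{conv} and \eqref{euler},
\[
 \sum_{n\le x}f_\cS(n)=\frac1{2\pi i}\oint G(s)\zeta(s)^kx^s\frac{ds}s
 +O\bigl(X^{1-\eta}(\log X)^{O(1)}\bigr)\qquad(X\le x\le4X),
\]
where the integral is over the circle $|s-1|=1/\log X$. The error is
$o(X\exp(-\ell^3))$. On the circle,
\[
 \EE|\ba^{1-s}-1|\le\EE(\ba^{1/\log X})-1
 =\prod_{p\le y}\Bigl(1+O\Bigl(\frac{\log p}{p\log X}\Bigr)\Bigr)-1=o(1),
\]
so $G(s)=\PP(\cS)+o(1)$ by \eqref{G}. Also $\zeta(s)=(1+o(1))/(s-1)$ and
$x^{s-1}=(1+o(1))X^{s-1}$ there. The derivative of the main term with respect to
$x$ is therefore
\[
 \frac1{2\pi i}\oint\bigl(\PP(\cS)+o(1)\bigr)\frac{X^{s-1}}{(s-1)^k}\,ds
 =\bigl(\PP(\cS)+o(1)\bigr)\cM.
\]
Integrating from $x$ to $x'$ proves the lemma.
\end{proof}

Call a smooth integer $a=a_0a_1a_2$ \emph{typical} if $a_0\le R$ and
$1<a_j\le\exp(L_j^3)$ for $j=1,2$.

\begin{lemma}[Distribution in the model]\label{clt}
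The integer $\ba$ is typical with probability $1-o(1)$. Moreover, uniformly for
$Z>0$,
\[
 \PP\bigl(d_k(\ba_0)\le Z\bigr)
 =\Phi_{\rm G}\left(\frac{\log Z-k\ell\log k}{\sqrt{k\ell}\,\log k}\right)+o(1).
\]
\end{lemma}

\begin{proof}
For $j=1,2$ we have $\PP(\ba_j=1)=\prod_{p\in I_j}(1-1/p)^k\ll L_j^{-k}$. Since
$\EE v_p=k/(p-1)$, we also have $\EE\log\ba_j\ll L_j^2$ and
$\EE\log\ba_0\ll\log y=o(\log R)$. Markov's inequality gives the first claim.

Next, $\log d_k(\ba_0)$ is the sum of the independent variables
$\xi_p=\log d_k(p^{v_p})\ge0$ over the primes $p\le y$ outside $I_1\cup I_2$. The
reciprocals of these primes sum to $\ell+O(\log\ell)$, and
$\EE\xi_p^r=k(\log k)^r/p+O(p^{-2})$ for $r=1,2,3$. So $\log d_k(\ba_0)$ has mean
$k\ell\log k+O(\log\ell)$ and variance $k\ell(\log k)^2+O(\log\ell)$, while
$\sum_p\EE|\xi_p-\EE\xi_p|^3\ll\ell=o(\ell^{3/2})$. Lyapunov's theorem gives the
second claim, uniformly because $\Phi_{\rm G}$ is continuous.
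\end{proof}

Section \ref{proof} is devoted to the following estimate.

\begin{proposition}[Short averages of the truncated function]\label{short}
Let $1\le H\le X^{1/2}$ and $Y=H\cM/W^2$, and let $\cS$ be the set of typical $a$
with $d_k(a_0)\le Y$. Then, uniformly for $H\le h\le X$,
\[
 \int_X^{2X}\Bigl|\frac1h\sum_{x<n\le x+h}f_\cS(n)-\PP(\cS)\cM\Bigr|\,dx=o(X\cM).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{short}]
Put $\phi=\Phi_{\rm G}(A(X)/(\sqrt k\log k))$ and $H=\min(h,X^{1/2})$. Partition
the smooth integers into the set $\cS$ of Proposition \ref{short}, the set
$\cS^+=\{a:d_k(a_0)>h\cM W\}$, and the remaining set $\cS'$. We have
\[
 \log(h\cM)=k\ell\log k+A(X)\sqrt\ell+O(1),\qquad\log W=o(\sqrt\ell).
\]
Hence Lemma \ref{clt} gives
\[
 \PP(\cS)=\phi+o(1),\qquad\PP(\cS^+)=1-\phi+o(1),\qquad\PP(\cS')=o(1).
\]
(If $H<h$, then $\PP(\cS)$ and $\phi$ are both $1-o(1)$.) By Lemma \ref{model},
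\begin{equation}\label{band}
 \int_X^{2X}\frac1h\sum_{x<n\le x+h}f_{\cS'}(n)\,dx
 \le\sum_{X<n\le3X}f_{\cS'}(n)=o(X\cM).
\end{equation}
The short sums depend only on $\lfloor x\rfloor$. So Proposition \ref{short},
\eqref{band} and Markov's inequality show that $f_\cS+f_{\cS'}$ has mean
$(\phi+o(1))\cM$ over $(x,x+h]$, uniformly for all but $o(X)$ integers
$x\in[X,2X]$.

If $n_*\in\cS^+$, then $d_k(n)>h\cM W$. As $\sum_{n\le3X}d_k(n)\ll X\cM$, there
are $O(X/(hW))$ such $n\le3X$, and they meet $(x,x+h]$ for only $O(X/W)$ integers
$x$. For every other $x$ we have $d_k=f_\cS+f_{\cS'}$ on $(x,x+h]$. Since
$M_k(x)=(1+o(1))\cM$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Now $\phi=1-o(1)$, so \eqref{band} also holds with $\cS^+$ in place of $\cS'$.
Add these two bounds to that of Proposition \ref{short}.
\end{proof}

\section{Proof of the short-interval estimate}\label{proof}

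Let $H$ and $Y$ be as in Proposition \ref{short}. Put $T_0=\exp(\ell^2)$ and
$T_1=T_0^2$, and let $T$ be an integer multiple of $T_1$ with
\[
 XW/H\le T\le2XW/H.
\]

\subsection{Mean-value estimates}

For a finitely supported sequence $c$, and $V\ge1$, write
\[
 C(t)=\sum_n\frac{c(n)}{n^{1+it}},\qquad
 S_Vc(u)=V\sum_{u<n\le ue^{1/V}}\frac{c(n)}n,\qquad
 K(\tau)=\int_0^1e^{i\tau\theta}\,d\theta.
\]
We call the $c(n)$ the coefficients of $C$. Termwise integration gives
\begin{equation}\label{mellin}
 \int_0^\infty S_Vc(u)\,u^{-it}\,\frac{du}u=C(t)K(t/V).
\end{equation}
For measurable $E\subset\mathbb R$ put
\[
 \|C\|_E^2=\frac1{2\pi}\int_E|C(t)K(t/T)|^2\,dt,\qquad\|C\|=\|C\|_{\mathbb R}.
\]
Applying Plancherel's theorem and expanding the square, we get
\begin{equation}\label{mv}
 \|C\|^2=\int_0^\infty|S_Tc(u)|^2\frac{du}u
 \le T\sum_{|\log(m/n)|\le1/T}\frac{|c(m)c(n)|}{mn}.
\end{equation}
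Here each $n$ is paired with $O(1+n/T)$ integers $m$. Since $T\ll XW$, the
inequality $2|zw|\le|z|^2+|w|^2$ gives
\begin{equation}\label{crude}
 \|C\|^2\ll W\sum_n\frac{|c(n)|^2}n\qquad\text{if $c$ is supported on $n\gg X$.}
\end{equation}
This bound loses powers of $\log X$. The next lemma covers the one place where we
cannot afford that.

\begin{lemma}[Truncated mean value]\label{sparse}
Let $X/W\le N\le X$. Suppose that $|c|\le d_k$, and that $c$ is supported on
integers $n\asymp N$ with $n_0\le R$ and $d_k(n_0)\le Y$. Then
$\|C\|\ll\cM\ell^{O(1)}$.
\end{lemma}

\begin{proof}
Put $\lambda(q)=d_{k-1}(q_0)k^{8\Omega(q/q_0)}$, where $d_1=1$, and
\[
 \nu(n)=\sum_{q\mid n,\ q\le X^{1/3}}\lambda(q),\qquad
 \Lambda=\sum_{q\le X^{1/3}}\frac{\lambda(q)}q.
\]
By Mertens' estimate,
\[
 \Lambda\le\prod_{p\le y}\Bigl(1-\frac1p\Bigr)^{1-k}
 \prod_{p\in I_1\cup I_2\cup(y,X]}\Bigl(1-\frac{k^8}p\Bigr)^{-1}\ll\cM\ell^{O(1)}.
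\]
Let $n=n_0r$ lie in the support of $c$, and let $r'$ be the product of the
$\lfloor\Omega(r)/4\rfloor$ smallest prime factors of $r$, counted with
multiplicity. Then $r'\le r^{1/4}$, so $n_0r'\le X^{1/3}$. Also
$d_k(r)^2\le k^{2\Omega(r)}\le k^{8\Omega(r')+6}$. As $d_k=1*d_{k-1}$, we obtain
\[
 d_k(n_0)d_k(r)^2\le k^6\sum_{d\mid n_0}\lambda(dr')\le k^6\nu(n).
\]
Thus $|c|\ll\nu$ and $|c|^2\ll Y\nu$, and \eqref{mv} gives
\[
 \|C\|^2\ll\frac T{N^2}\Bigl(Y\sum_{n\ll N}\nu(n)
 +\sum_{1\le b\ll N/T}\ \sum_{n\ll N}\nu(n)\nu(n+b)\Bigr).
\]
The first sum is $O(N\Lambda)$. In the second, fix $q,q'\le X^{1/3}$. The
conditions $q\mid n$ and $q'\mid n+b$ force $(q,q')\mid b$, which leaves
$O(N/(T(q,q')))$ values of $b\ge1$. Each allows $O(N/[q,q'])$ values of $n$,
because $[q,q']\le N$. Since $(q,q')[q,q']=qq'$, the double sum is
$O(N^2\Lambda^2/T)$. Hence $\|C\|^2\ll(TY/N)\Lambda+\Lambda^2$, and
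$TY/N\le2\cM$.
\end{proof}

\subsection{Amplification and the power saving}

For $j=1,2$ let $N_j$ be a power of $2$ with
$\frac12\exp(L_j)\le N_j\le\exp(L_j^3)$, and put
\begin{equation}\label{P}
 P_j(t)=\sum_{\substack{N_j\le a<2N_j,\ 1<a\le\exp(L_j^3)\\ p\mid a\Rightarrow p\in I_j}}
 \frac{d_k(a)}{a^{1+it}}.
\end{equation}
Note that $N_1\le W$.

\begin{lemma}[Amplification]\label{amp}
Fix $\beta>0$ and $j\in\{1,2\}$. Let $N_j\le U\le X$ with $\log\log U=o(L_j)$.
Suppose that $|c|\le d_k$, and that $c$ is supported on integers $m\asymp X/U$
with no prime factor in $I_j$. If $|P_j|>N_j^{-\beta}$ on $E$, then
\[
 \|C\|_E\ll N_j^\beta U^{\beta+o(1)}(\log X)^{O(1)}.
\]
\end{lemma}

\begin{proof}
Let $J=\lceil\log U/\log N_j\rceil$, so that $U\le N_j^J\le N_jU$. Then
$\|C\|_E\le(N_jU)^\beta\|P_j^JC\|$. The coefficients of $P_j^J$ are supported on
integers $a\in[U,U^4]$ composed of primes from $I_j$. These have
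$\Omega(a)\le4(\log U)/L_j$. As $J\ll\log U$, the coefficient at $a$ is at most
\[
 d_{kJ}(a)\le(kJ)^{\Omega(a)}\le U^{4\log(kJ)/L_j}=U^{o(1)}.
\]
An integer $n$ has at most one factorisation $n=am$ with $a$ as above and
$c(m)\ne0$. So the coefficients of $P_j^JC$ are bounded by $U^{o(1)}d_k(n)$ and
are supported on $n\gg X$. Now apply \eqref{crude} and \eqref{euler}.
\end{proof}

\begin{lemma}[Power saving]\label{saving}
There is $\alpha=\alpha(k)>0$ with the following property. Let $\cS_0$ be any set
of smooth integers, let $X^{1/2}\le N\le X$, and put
\begin{equation}\label{B}
 B(t)=\sum_{N/4<m\le4N}\frac{f_{\cS_0}(m)}{m^{1+it}}.
\end{equation}
Then $B=B^\sharp+B^\flat$, where the coefficients of $B^\flat$ are supported on
$(N/4,4N]$ and bounded by $d_{3k}(m)\1_{m_*>R}$, and
\[
 B^\sharp(t)\ll\bigl(X^{-3\alpha}+|t|^{-1}\bigr)(\log X)^{O(1)}\qquad(1\le|t|\le X^3).
\]
\end{lemma}

\begin{proof}
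By \eqref{conv}, applied to $\cS_0$,
\[
 B(t)=\sum_{N/4<db_1\cdots b_k\le4N}\frac{g(d)}{(db_1\cdots b_k)^{1+it}}.
\]
Let $B^\sharp$ consist of the terms with $d\le R$, and $B^\flat$ of the rest. The
claim about $B^\flat$ follows from \eqref{conv}. In $B^\sharp$, sort the terms by
the least index $j$ for which $b_j=\max(b_1,\dots,b_k)$, and fix all variables
except $b_j$. Then $b_j$ runs over an interval whose endpoints have ratio at most
$16$, and $b_j\ge(N/(4R))^{1/k}\ge X^{1/(3k)}$. By \eqref{vdc} with $C=10k$ and
partial summation, $\sum b_j^{-1-it}\ll X^{-3\alpha}+|t|^{-1}$ for some
$\alpha=\alpha(k)>0$. Summing trivially over the other variables costs a factor
$(\log X)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{short}]
Write $f=f_\cS$. The main step is to show that
\begin{equation}\label{compare}
 \int_X^{3X}|S_Tf(u)-S_{T_1}f(u)|^2\,\frac{du}u=o(\cM^2).
\end{equation}
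Only the values $f(n)$ with $X<n\le4X$ occur here.

Let $\cS_0$ be the set of smooth $a\le R$ that have no prime factor in
$I_1\cup I_2$ and satisfy $d_k(a)\le Y$. For each of the $O(\ell^7)$ pairs
$(N_1,N_2)$, define $P_1,P_2$ by \eqref{P} and $B$ by \eqref{B} with
$N=X/(N_1N_2)$, and put $F=P_1P_2B$. Write $n=n_1n_2m$. If $X<n\le4X$ and
$N_j\le n_j<2N_j$ for $j=1,2$, then automatically $N/4<m\le4N$. So the sum of the
polynomials $F$ has coefficient exactly $f(n)$ at every $n\in(X,4X]$. By the
triangle inequality, \eqref{mellin} and Plancherel's theorem, \eqref{compare}
will follow if each $F$ satisfies
\begin{equation}\label{goal}
 \int_{\mathbb R}|F(t)|^2\,|K(t/T)-K(t/T_1)|^2\,dt\ll\cM^2\ell^{-16}.
\end{equation}

We have $|K(\tau)-1|\le|\tau|/2$ and $|K(\tau)|=|\sin(\tau/2)|/|\tau/2|$. As
$T/T_1$ is an integer, the latter gives $|K(t/T_1)|\le|K(t/T)|$. Hence
\[
 |K(t/T)-K(t/T_1)|\le\min\bigl(|t|/T_1,\ 2|K(t/T)|,\ 4T/|t|\bigr).
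\]
Trivially $P_1,P_2,B\ll(\log X)^{O(1)}$. So the ranges $|t|\le T_0$ and $|t|>X^3$
contribute $\ll(T_0^{-1}+T^2X^{-3})(\log X)^{O(1)}=o(1)$ to \eqref{goal}. We divide
the remaining range $T_0<|t|\le X^3$ into three sets, and show that
$\|F\|_{\cT_i}\ll\cM\ell^{-8}$ for each.

\smallskip
\textbf{The set $\cT_1$, where $|P_1|\le N_1^{-\alpha}$.}
Lemma \ref{sparse} applies to $P_2B$, whose coefficients are supported on
$n\asymp X/N_1$. Therefore
\[
 \|F\|_{\cT_1}\le N_1^{-\alpha}\|P_2B\|\ll\exp(-\alpha\ell^{1/9})\,\cM\ell^{O(1)}
 \ll\cM\ell^{-8}.
\]

\textbf{The set $\cT_2$, where $|P_1|>N_1^{-\alpha}$ and $|P_2|\le N_2^{-2\alpha}$.}
Apply Lemma \ref{amp} to $B$ with $j=1$, $\beta=\alpha$ and $U=N_1N_2$. This is
allowed because $\log\log U\ll\log\ell=o(L_1)$. Since $\log N_2\gg\ell^2$, both
$N_1$ and $\log X$ are $N_2^{o(1)}$. Therefore
\[
 \|F\|_{\cT_2}\ll N_2^{-2\alpha+o(1)}\|B\|_{\cT_2}\ll N_2^{-\alpha+o(1)}=o(1).
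\]

\textbf{The remaining set $\cT_3$, on which $|P_2|>N_2^{-2\alpha}$.}
Apply Lemma \ref{amp} to the constant polynomial $1$ with $j=2$, $\beta=2\alpha$
and $U=X$. This is allowed because $\ell=o(L_2)$, and it gives
$\|1\|_{\cT_3}\ll X^{2\alpha+o(1)}$. By Lemma \ref{saving},
\[
 \|P_1P_2B^\sharp\|_{\cT_3}
 \ll\bigl(X^{-3\alpha}\|1\|_{\cT_3}+T_0^{-1/2}\bigr)(\log X)^{O(1)}=o(1).
\]
The coefficients of $P_1P_2B^\flat$ are supported on $n\asymp X$ and bounded by
$d_{4k}(n)\1_{n_*>R}$. By \eqref{crude} and \eqref{euler},
\[
 \|P_1P_2B^\flat\|^2\ll W\sum_{n\asymp X}\frac{d_{4k}(n)^2}n\Bigl(\frac{n_*}R\Bigr)^\eta
 \ll\exp(-\ell^3)(\log X)^{O(1)}=o(1).
\]
This proves \eqref{goal}, and with it \eqref{compare}.

\smallskip
It remains to return to the intervals $(x,x+h]$. Lemma \ref{model} gives
$S_{T_1}f(u)=(\PP(\cS)+o(1))\cM$ uniformly for $X\le u\le3X$. By \eqref{compare}
and the Cauchy--Schwarz inequality,
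\begin{equation}\label{smoothed}
 \int_X^{2X}\Bigl|\frac1h\int_x^{x+h}S_Tf(u)\,du-\PP(\cS)\cM\Bigr|\,dx
 \le\int_X^{3X}|S_Tf(u)-\PP(\cS)\cM|\,du=o(X\cM).
\end{equation}
The integral $\int_x^{x+h}S_Tf(u)\,du$ counts $f(n)$ with the weight
\[
 \frac Tn\operatorname{meas}\bigl([ne^{-1/T},n)\cap[x,x+h]\bigr)\in[0,1],
\]
which vanishes unless $X<n\le4X$. Put $\delta=4X/T\le4h/W$. The weight equals
$(1+O(1/T))\1_{x<n\le x+h}$ unless $n-x\in(0,\delta]\cup(h,h+\delta]$. Hence
\[
 \int_X^{2X}\Bigl|\int_x^{x+h}S_Tf(u)\,du-\sum_{x<n\le x+h}f(n)\Bigr|\,dx
 \ll\Bigl(\frac hT+\delta\Bigr)\sum_{n\le4X}d_k(n)=o(hX\cM).
\]
Together with \eqref{smoothed}, this proves the proposition.
\end{proof}

\end{document}
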